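# One Digraph for the Non-Monotonicity of DAG- and Kelly-Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study two searching games on digraphs: the DAG-game, with a visible and fast robber, and the Kelly-game, with an invisible and lazy one. Kreutzer and Ordyniak proved that neither is monotone, using a separate construction and a separate lower bound for each.

We obtain both of their theorems, with the exact cop numbers, from one construction and one lower bound. The proof is elementary and self-contained. For Kelly-games it also raises the ratio between the monotone and the unrestricted cop number from $7/6$ to values arbitrarily close to $3/2$.

## 1 Introduction

Many width measures of graphs count the cops needed to catch a robber. Tree-width arises in this way both from a visible, fast robber [7] and from an invisible, lazy one [2]. On undirected graphs these two games are *monotone*: it costs the cops nothing to keep the robber off every vertex they have already searched. On digraphs, their monotone versions characterise DAG-width [1] and Kelly-width [3].

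Kreutzer and Ordyniak [6, Theorems 3.1 and 3.2] showed that on digraphs monotonicity has a price. For every $p\ge2$ they constructed a digraph on which it raises the cop number of the DAG-game from $3p-1$ to $4p-2$, and another on which it raises that of the Kelly-game from $6p$ to $7p$. Their first lower bound is a robber strategy with two cases. The second derives a chain of constraints on the order in which five cliques are searched. We know of no other proof of these results. For later work on the cost of monotonicity see [4].

**One construction for both games.** Our digraph has two symmetric halves. The only cheap way to cut one half off is to occupy a certain set in the other half, and having visited this set makes the other half expensive to search monotonically. This dilemma is the same for both kinds of robber. Its proof has two cases, like the first lower bound of [6], but it settles both games. The second digraph and its ordering argument are therefore no longer needed.

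Several ingredients come from [6]: a clique in which the robber waits, an independent set that helps the cops in one clique and hinders them in another, and attention to the moment when the last vertex of a clique is searched. Lemma 3.1 is the standard observation behind the elimination orderings of [3]. What we add is the symmetry and the pattern of edges leaving the two halves.

**Organisation.** Section 2 fixes notation. Section 3 defines the games and proves the theorem, and Section 4 lists some open problems.

## 2 Preliminaries

Digraphs are finite and have no loops or parallel edges. A *clique* is a set of vertices any two of which are joined in both directions. A set of vertices is *strongly connected* if the subgraph it induces is. We write $N[F]$ for a set $F$ together with all its out-neighbours.

## 3 Cops and robber games

A play on a digraph $D$ begins with the cops on $X_0=\emptyset$ and the robber on a vertex $r_0$ of his choice. In move $t\geq1$ the cops announce a set $X_t\subseteq V(D)$, and the robber runs from $r_{t-1}$ to a vertex $r_t$ along a directed path, possibly trivial, that avoids $X_{t-1}\cap X_t$. He is caught if $r_t\in X_t$.

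**DAG-games:** The robber may always run, and the cops see him.

**Kelly-games:** The robber may run only if $r_{t-1}\in X_t$. The cops do not see him, so their strategy is a fixed sequence $X_1,X_2,\dots$.

At time $t$, that is, after move $t$, the vertices of $T_t=X_1\cup\dots\cup X_t$ are *visited* and all others are *fresh*. A strategy is *monotone* if, in every play consistent with it, the robber stands on fresh vertices until he is caught. This is the usual robber-monotonicity: the space available to the robber never grows. The least number of cops with a winning strategy is denoted by $\text{dag-cw}(D)$ or $\text{kelly-cw}(D)$. The prefix "mon-" restricts the cops to monotone strategies.

The general definition in [6] also forbids the cops to return to a vertex. Our monotone DAG-strategy obeys this rule. For Kelly-games the notion actually used in [6] is the one above, which defines Kelly-width; the monotone strategy given there does return to vertices.

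The following lemma is all we need to know about monotone strategies.

**Lemma 3.1.** *Let the cops follow a monotone strategy in either game. Let $F$ be a strongly connected set that is fresh at time $t-1$ and meets $X_t$. In the DAG-game assume also that $r_{t-1}\in F$. Then $N[F]\cap T_t\subseteq X_t$.*

*Proof.* In the Kelly-game the robber may have been sitting undisturbed on a vertex of $F\cap X_t$ from the start. So in either game there is a play in which he can run through $F$ to any vertex of $N[F]\setminus X_t$ in move $t$. By monotonicity, all these vertices are fresh. □

### 3.1 Non-Monotonicity of DAG- and Kelly-Games

**Theorem 3.2.** *For all integers $q\ge1$ and $k\ge 2q+2$ there is a digraph $D$ with*
$$\text{mon-dag-cw}(D)=\text{mon-kelly-cw}(D)=k+q\qquad\text{and}\qquad\text{kelly-cw}(D)=k.$$
*If $k\ge3q+1$, then also $\text{dag-cw}(D)=k$.*

The choices $(k,q)=(3p-1,\,p-1)$ and $(k,q)=(6p,\,p)$ give the two theorems of [6] for every $p\geq 2$.

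*Proof.* The vertex set of $D$ consists of five disjoint sets $A,B_0,B_1,K_0,K_1$ with
$$|A|=q+1,\qquad |B_i|=q,\qquad |K_i|=k.$$
For $i\in\{0,1\}$ let $S_i=K_i\cup B_i$. Let $L_i$ be a list of the vertices of $A$, then those of $B_{1-i}$, then those of $K_i$, and let $z_i$ be its last vertex. The edges are as follows (see Figure 1).

- A vertex of $A$ has edges to all other vertices.
- A vertex of $B_i$ has edges to all of $K_i\setminus\{z_i\}$.
- A vertex of $K_i$ has edges to all other vertices of $S_i$, and to every vertex at most $k-1$ places before it in $L_i$.

```
   L_0:  [ A ] [ B_1 ] [      K_0      ]  <====>  B_0
           <-------------'

   L_1:  [ A ] [ B_0 ] [      K_1      ]  <====>  B_1
           <-------------'
```

Figure 1: The two lists, with the edges leading back along them. Edges leaving $A$ are not drawn.

Since $K_0$ is a clique, at least $k$ cops are needed in either game.

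**Strategies for the cops.** Suppose that the cops occupy at least $A\cup B_{1-i}$. A *sweep* of $S_i$ consists of the following moves. The cops occupy the first $k$ vertices of $L_i$ and shift this window one place at a time until it equals $K_i$. Then the cop on $z_i$ visits the vertices of $B_i$ in turn.

In either game, a sweep catches a robber who starts in $S_i$. Indeed, an edge $(v,w)$ leaving $S_i$ goes at most $k-1$ places back in $L_i$, from $K_i$ to $A\cup B_{1-i}$. So $v$ is in the window before $w$ is vacated, and it remains there. Hence the robber stays in $S_i$. If he is still free when the window equals $K_i$, he is in $B_i$ and cannot move again.

In the Kelly-game, $k$ cops occupy $A\cup B_1$, sweep $S_0$, occupy $A\cup B_0$, and sweep $S_1$. A robber who survives the first move is in $S_0$ or in $K_1$. In the former case the first sweep catches him. In the latter he is undisturbed until the second sweep, which catches him.

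In the DAG-game, the cops occupy $Z=A\cup B_0\cup B_1$ and then sweep the set $S_i$ containing the robber. This takes $k$ cops if $k\ge|Z|=3q+1$.

With $k+q\geq|Z|$ cops, both strategies can be made monotone. Start each sweep from $Z$, keep $q$ extra cops on $B_i$, and stop when the window equals $K_i$. The robber is then confined to one of the cliques $K_i$, and no vertex of that clique is vacated before he is caught.

**The lower bound.** Fix a monotone winning strategy in either game. We show that it uses at least $k+q$ cops. We play against it with a fast robber who keeps to fresh vertices. In the Kelly-game he is only imaginary, as neither the moves of the cops nor Lemma 3.1 depend on him. He cannot keep to fresh vertices forever: a winning DAG-strategy catches him, and a winning Kelly-strategy visits every vertex.

Call an edge from $K_i$ to $B_{1-i}$ an *exit* of $S_i$, and call it fresh if both its ends are. Its tail is not $z_i$, and so is joined in both directions to every other vertex of $S_i$. This gives:

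$(\ast)$ If $S_0$ and $S_1$ both have a fresh exit, then the fresh vertices of $S_0\cup S_1$ form a strongly connected set $F$ with $S_0\cup S_1\subseteq N[F]$.

The robber stays in $A$ while $A$ has a fresh vertex. After that he stays in the set from $(\ast)$ while both halves have a fresh exit. Let $t$ be the first time at which neither is possible. Then $A\subseteq T_t$, and by symmetry we may assume that $S_0$ has no fresh exit at time $t$.

Let $F$ be his hiding place at time $t-1$: the fresh part of $A$ if this is non-empty, and the set from $(\ast)$ otherwise. Either way, $F$ is strongly connected and meets $X_t$. With Lemma 3.1 we get
$$S_0\cup S_1\subseteq N[F]\qquad\text{and}\qquad N[F]\cap T_t\subseteq X_t. \tag{1}$$

1. *All of $B_1$ is visited at time $t$.* If all of $K_1$ is visited too, then $S_1\subseteq X_t$ by (1). Otherwise the robber runs to $K_1\setminus T_t$ in move $t$ and stays in this clique until its last fresh vertices are visited. By Lemma 3.1, applied to these vertices, the cops then occupy all of $S_1$. In both situations they use at least $|S_1|=k+q$ cops.

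2. *Some vertex of $B_1$ is fresh at time $t$.* Let $b$ be the last such vertex in $L_0$. The $k-1$ vertices following $b$ in $L_0$ are all visited: those in $B_1$ by the choice of $b$, and those in $K_0$ because their edges to $b$ are exits. By (1), $X_t$ contains these $k-1$ vertices of $B_1\cup K_0$.

   It remains to find $q+1$ cops in $A\cup K_1$. If $F\subseteq A$, then $A\subseteq X_t$ by (1). Otherwise let $u\in F$ be the first vertex of $K_1$ that is fresh at time $t-1$. As $k-1\ge2q+1$, it has edges to the $2q+1$ vertices just before it in $L_1$. At least $q+1$ of these lie outside $B_0$. They belong to $A\cup K_1$ and are visited, so by (1) they are in $X_t$. Hence $|X_t|\ge(k-1)+(q+1)=k+q$. □

## 4 Conclusion and Open Problems

A single family of digraphs witnesses the non-monotonicity of both games. Its smallest member has twelve vertices and requires four cops in either game, or five if they play monotonically. Taking $k=3q+1$ recovers the limiting ratio $4/3$ of [6] for DAG-games, and taking $k=2q+2$ gives the limiting ratio $3/2$ for Kelly-games.

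We do not know the best possible ratios. In particular, the question from [6] whether a constant factor of additional cops always suffices appears to be open for both games. For DAG-games, a quadratic bound is known for strategies that are weakly monotone in the sense of [4]. See [5] for background on related games.
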